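\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite,mathrsfs}

\newtheorem{construction}{Construction}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{The Shortest Period of User-Irrepressible Sequences Beyond the Minimum Hamming Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
User-irrepressible sequences guarantee each of $M$ users one successful packet per period in the collision channel without feedback. The shortest known constructions have period about $2M^2$. This was known to be asymptotically optimal only for Hamming weight $M$, and for arithmetic progressions of weight $M+1$. In this paper, it is shown to be optimal for all sequences of weight $M+o(M)$. It is also shown to be optimal, whatever the weights, among sequence sets whose guarantee follows from adding up pairwise cross-correlations. With no assumption on the sequences, the lower bound $8M^2/9$ is raised to $(27/25-o(1))M^2$; the exact constant in this last case remains open. If the cyclic shifts may be replaced by any abelian group of shifts, the optimum is $(1+o(1))M^2$.
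\end{abstract}

\section{Introduction}

A set of $M$ binary sequences with common period $L$ is called {\em user-irrepressible} (UI)~\cite{UIS08,SWSC} if, for all cyclic shifts of the sequences, each of them has a position at which it equals one and all the others equal zero.

Such sequences serve as transmission schedules in the slot-synchronous collision channel without feedback~\cite{Massey85}. Each user repeats its own sequence and transmits in the slots marked by a one. A packet gets through when nobody else transmits in the same slot. The users do not know their relative delays, and the UI property says that every user succeeds once in any $L$ consecutive slots nevertheless. The period is therefore a bound on the worst-case delay.

Two optimization problems arise from this model. One fixes the period and asks for the largest number of potential users. This is the problem of conflict-avoiding codes, for which Shum, Wong and Chen~\cite{SWC} obtained a general bound. The other lets all $M$ users be active and asks for the shortest period, $L_{\min}(M)$. This paper is about the second problem, which is not treated in~\cite{SWC}.

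The shortest known UI sequences for large $M$ come from the Chinese remainder theorem (CRT) and have period $(2+o(1))M^2$; see~\cite{SLZM} for a recent list. The best general lower bound known to us is $L_{\min}(M)\geq 8M^2/9$, due to Shum, Zhang and Wong~\cite{SZW}. Every sequence in a UI set has Hamming weight at least $M$. If all weights equal $M$, then the sets of non-zero differences are disjoint, and $2M^2$ is asymptotically optimal~\cite{SWSC}. One extra packet per period already destroys this disjointness. For weight $M+1$, Zhang, Lo, Shum and Wong~\cite{ZLSW} recovered the bound $2M^2$ under the assumption that every sequence is an arithmetic progression. Other sequences of weight $M+1$, and all larger weights, were left open.

We settle the problem for all weights $M+o(M)$, with no structural assumption (Theorem~\ref{thm:near}). We also settle it for arbitrary weights under the usual sufficient condition for the UI property, namely that the weight of each sequence exceeds the sum of its cross-correlations with the others (Theorem~\ref{thm:pairwise}). In both cases the answer is $(2+o(1))M^2$. We do not determine $L_{\min}(M)$ itself, but we prove that it is at least $(27/25-o(1))M^2$ (Theorem~\ref{thm:general}). Table~\ref{table:summary} collects these results.

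The main idea is taken from~\cite{SWC}. There, Kneser's theorem shows that a codeword of weight $w$ either has about $2w$ differences or is tied to a subgroup of $\Z_L$. Codewords of the second kind are rare, because a cyclic group has few subgroups. We carry this argument over to codewords whose sets of differences may overlap. For this purpose we need a form of Kneser's dichotomy in which the $2w$ differences are supplied by just two translates of the codeword.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:known} recalls the known constructions. The dichotomy and the resulting bound on the period are proved in Section~\ref{sec:bound}. They are used in Section~\ref{sec:optimal} to show that the constructions are optimal, and in Section~\ref{sec:general} to treat unrestricted weights.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|} \hline
Class of UI sets & Earlier & New & Upper \\
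 & lower bound & lower bound & bound \\ \hline\hline
Weight $M+1$ & $8/9$ & $2$ & $2$ \\
Weights $M+o(M)$ & $8/9$ & $2$ & $2$ \\
Pairwise condition & $8/9$ & $2$ & $2$ \\
Unrestricted & $8/9$ & $27/25$ & $2$ \\ \hline
\end{tabular}
\medskip
\caption{Asymptotic bounds on the shortest period divided by $M^2$}
\label{table:summary}
\end{table}

\section{Definitions and Notations} \label{sec:def}

A sequence of period $L$ is identified with the set of positions of its ones. This is a non-empty subset of $\Z_L$, which we call a {\em codeword}. We write $w_i:=|\I_i|$ for the weight of a codeword $\I_i$. A collection $\C=\{\I_1,\ldots,\I_M\}$ is UI if
\begin{equation}
 \I_i \not\subseteq \bigcup_{j\neq i}(\I_j+\tau_j) \label{eq:UI}
\end{equation}
for every $i$ and all shifts $\tau_j\in\Z_L$. The same definition makes sense in any finite abelian group of order $L$.

For sets $\set{A}$ and $\set{B}$, the sets $\set{A}+\set{B}$ and $\set{A}-\set{B}$ consist of all sums and all differences, and $n\set{A}$ is the sum of $n$ copies of $\set{A}$. The {\em set of differences} of $\I$ is $d(\I):=\I-\I$. The {\em cross-correlation} of $\set{A}$ and $\set{B}$ is
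\[
 \lambda(\set{A},\set{B}) := \max_\tau |\set{A}\cap(\set{B}+\tau)|,
\]
and we put $\lambda_{ij}:=\lambda(\I_i,\I_j)\geq1$. In any finite abelian group,
\begin{equation}
 \sum_\tau |\set{A}\cap(\set{B}+\tau)| = |\set{A}|\,|\set{B}|. \label{eq:average}
\end{equation}

We say that $\C$ satisfies the {\em pairwise condition} if
\begin{equation}
 \sum_{j\neq i}\lambda_{ij}<w_i \quad\text{for all } i. \label{eq:pairwise}
\end{equation}
This clearly implies~\eqref{eq:UI}. The {\em margin} of $\I_i$ in $\C$ is
\[
 m_i := w_i-\sum_{j\neq i}(\lambda_{ij}-1).
\]
Thus~\eqref{eq:pairwise} holds if and only if every margin is at least $M$.

{\em Example 1:} $L=8$, $M=3$. Take $\{0,2,4,6\}$, $\{0,1,4,5\}$ and $\{0,1,2,3\}$. For all shifts, each user has exactly one successful slot, so this set is UI. All cross-correlations and all margins are equal to 2. Hence the pairwise condition is not necessary for the UI property.

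The following observation is \cite[Lemma~1]{ZLSW}. It holds in every finite abelian group.

\begin{lemma} \label{lemma:block}
Let $\{\I_1,\ldots,\I_M\}$ be UI. Suppose that $n$ codewords other than $\I_i$ can be shifted so as to cover a given set of $n+g$ elements of $\I_i$. Then the number of remaining elements of $\I_i$ is at least $M-n$. Equivalently, $g\leq w_i-M$.
\end{lemma}

\begin{IEEEproof}
Otherwise the $M-1-n$ unused codewords can cover the remaining elements, one each.
\end{IEEEproof}

We call $g$ the {\em gain} of the $n$ codewords. The case $n=g=0$ gives $w_i\geq M$.

Let $\nu(L)$ be the number of divisors of $L$, which is also the number of subgroups of $\Z_L$. We use the standard estimate $\nu(L)=O(L^{1/4})$~\cite[Thm 315]{HardyWright}. All terms $o(\cdot)$ refer to $M\to\infty$.

\section{Existing Constructions of UI Sequences} \label{sec:known}

The first construction supplies the upper bounds in Table~\ref{table:summary}. We include its short verification.

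\begin{construction}[CRT sequences~\cite{SWSC}] \label{con:CRT}
Let $w\geq M\geq2$, and let $p$ be the least prime with $p\geq w$. In $\Z_p\times\Z_{2w-1}$, take the $M$ codewords
\[
 \{(jt,t):\,0\leq t<w\}, \qquad j=0,1,\ldots,M-1.
\]
\end{construction}

By Bertrand's postulate, $p<2w-1<2p$, so the group is cyclic of order $p(2w-1)$. Suppose that $(jt,t)=(j't',t')$ with $0<|t|,|t'|<w$. The second coordinate gives $t=t'$, and the first then gives $j=j'$. Hence all cross-correlations equal 1 and~\eqref{eq:pairwise} holds. By the prime number theorem, the period is $(2+o(1))w^2$.

Two variants have cross-correlation 2. The CRTp sequences~\cite{SZW} serve a prime number $M$ of users with weights $M$ and $M+1$ and period $2M(M-1)$. The CRTm sequences~\cite{ZLSW} have weight $M+1$ and period $p(2M-1)$, where $p$ is the least prime above $M$.

The second construction is the classical family of lines in an affine plane. Its group is not cyclic.

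\begin{construction} \label{con:lines}
Let $p$ be the least prime with $p\geq M$. In $\Z_p\times\Z_p$, take the codewords $\{(jt,t):\,t\in\Z_p\}$ for $j=0,1,\ldots,M-1$.
\end{construction}

Lines with different directions meet in one point. So~\eqref{eq:pairwise} holds, in a group of order $(1+o(1))M^2$.

\section{Lower Bound on the Period} \label{sec:bound}

Kneser's theorem~\cite{Kneser53} gives $|d(\I)|\geq2|\I|-|H|$, where $H$ is the stabilizer of $d(\I)$. This is the inequality behind the bound in~\cite{SWC}. It is not enough here, because codewords with small cross-correlation may share all their differences. For instance, if the sums of unordered pairs from $\I$ are distinct, then $\lambda(\I,-\I)\leq2$, although $d(\I)=d(-\I)$.

We therefore count only the differences in two translates $\I-a$ and $\I-b$, with $a,b\in\I$. For a set of integers, one takes its least and greatest elements. The next theorem shows that two such ``end points'' also exist in $\Z_L$, unless a subgroup prevents it.

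\begin{theorem} \label{thm:two}
For every $\epsilon\in(0,1)$ there is a constant $K$ such that every codeword $\I\subseteq\Z_L$ of weight $w$ has at least one of the following properties.
\begin{enumerate}
\item[(a)] $|(\I-a)\cap(\I-b)|\leq\epsilon w$ for some $a,b\in\I$.
\item[(b)] There is a subgroup $H$ with $|H|\leq Kw$ such that some coset of $H$ contains more than $\epsilon w$ elements of $\I$.
\end{enumerate}
\end{theorem}

Sumset bounds attained by a few translates were studied by Bollob\'as, Leader and Tiba~\cite{BLT} and by Fox, Luo, Pham and Zhou~\cite{FLPZ}. We need exactly two translates and an arbitrary modulus, so we give a direct proof. Its first three steps follow the rectification method of Green and Ruzsa~\cite{GreenRuzsa}. We use the Pl\"unnecke--Ruzsa inequality~\cite[Ch.~6]{TaoVu}: if $|\I-\I|\leq\beta|\I|$, then $|k\I-l\I|\leq\beta^{k+l}|\I|$ for all positive integers $k$ and $l$.

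\begin{IEEEproof}
Put $\kappa:=\lfloor\epsilon^{-5}\rfloor$. Fix an integer $n\geq2$ with $(1-\epsilon/8)^{n-1}n^\kappa\leq\epsilon/2$, and let $K:=2n^\kappa/\epsilon$.

Write $\set{D}:=d(\I)$, and let $r(d)$ be the number of pairs $(x,y)\in\I^2$ with $x-y=d$. Then $|(\I-a)\cap(\I-b)|=r(a-b)$. We assume that (a) fails, so that
\begin{equation}
 r(d)>\epsilon w \quad\text{for all } d\in\set{D}, \label{eq:popular}
\end{equation}
and we prove (b).

{\em Step 1: the sums of $\I$ grow slowly.} Since $\sum_d r(d)=w^2$, we have $|\set{D}|\leq w/\epsilon$. Hence $|2\set{D}+\I|\leq\epsilon^{-5}w$. Choose a maximal set $\set{X}\subseteq2\set{D}$ for which the translates $x+\I$, $x\in\set{X}$, are disjoint. Then $|\set{X}|\leq\kappa$, and $2\set{D}\subseteq\set{X}+\set{D}$ by maximality. Induction gives $n\set{D}\subseteq(n-1)\set{X}+\set{D}$. An element of $(n-1)\set{X}$ is determined by $|\set{X}|$ multiplicities between $0$ and $n-1$. As $\set{D}$ contains a translate of $\I$, we get
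\begin{equation}
 |n\I|\leq|n\set{D}|\leq n^\kappa w/\epsilon=Kw/2. \label{eq:growth}
\end{equation}

{\em Step 2: the subgroup.} For a character $\chi$ of $\Z_L$, let
\[
 F(\chi):=\frac1w\sum_{x\in\I}\chi(x).
\]
Let $\Gamma$ be the set of characters with $|F(\chi)|^2\geq1-\epsilon/8$, and let $H$ be the intersection of their kernels. Every character in $\Gamma$ is trivial on $H$, so $|\Gamma|\leq L/|H|$.

Parseval's identity gives $L^{-1}\sum_\chi|F(\chi)|^2=1/w$. The function $F^n$ is the transform of a probability distribution on $n\I$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
 \frac1{|n\I|}\leq\frac1L\sum_\chi|F(\chi)|^{2n}
 \leq\frac{|\Gamma|}{L}+\frac{(1-\epsilon/8)^{n-1}}{w}.
\]
The left side is at least $2/(Kw)$ by~\eqref{eq:growth}. The right side is at most $1/|H|+1/(Kw)$. Therefore $|H|\leq Kw$.

{\em Step 3: the characters in $\Gamma$ are close to one on $\set{D}$.} Let $\chi\in\Gamma$ and $z:=F(\chi)/|F(\chi)|$. Then
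\[
 \sum_{x\in\I}|\chi(x)-z|^2=2w(1-|F(\chi)|)\leq\epsilon w/4.
\]
If $d=x-y$ with $x,y\in\I$, then
\[
 |\chi(d)-1|^2\leq2|\chi(x)-z|^2+2|\chi(y)-z|^2.
\]
Summing over the $r(d)$ representations of $d$, we obtain $r(d)|\chi(d)-1|^2\leq\epsilon w$. By~\eqref{eq:popular}, $|\chi(d)-1|\leq1$. Thus
\begin{equation}
 \re\chi(d)\geq1/2 \quad\text{for all }\chi\in\Gamma,\ d\in\set{D}. \label{eq:half}
\end{equation}

{\em Step 4: an extreme difference.} Choose $a,b\in\I$ so that $d=a-b$ minimizes $\Phi(d):=\sum_{\chi\in\Gamma}\re\chi(d)$ over $\set{D}$. Let $d=x-y$ be any representation with $x,y\in\I$, and put $h:=a-x=b-y$. Both $d+h=a-y$ and $d-h=x-b$ belong to $\set{D}$. Hence
\begin{align*}
 0&\leq\Phi(d+h)+\Phi(d-h)-2\Phi(d)\\
  &=-2\sum_{\chi\in\Gamma}\re\chi(d)\,\big(1-\re\chi(h)\big).
\end{align*}
By~\eqref{eq:half}, this forces $\chi(h)=1$ for every $\chi\in\Gamma$. So $h\in H$ and $x\in a+H$. There are $r(d)>\epsilon w$ choices of $x$, and (b) follows.
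\end{IEEEproof}

In analogy with~\cite{SWC}, we call a codeword {\em exceptional} (for the given $\epsilon$) if it does not have property (a).

{\em Example 2:} A progression $\{0,g,\ldots,(w-1)g\}$, where $g$ has order at least $2w-1$, is not exceptional if $\epsilon w\geq1$. Its translates by $0$ and $-(w-1)g$ meet only in $0$. Every subgroup is exceptional.

We can now bound the period in terms of the margins. No UI property is assumed in the next theorem.

\begin{theorem} \label{thm:packing}
For every $\epsilon\in(0,1)$ there is a constant $C\geq1$ with the following property. If $N$ codewords in $\Z_L$ all have margin at least $m$, and $m\geq C$, then
\begin{equation}
 L\geq(2m-1)\big(N-C\nu(L)\big)-\epsilon\sum_{i=1}^N w_i. \label{eq:packing}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take $K$ from Theorem~\ref{thm:two} and put $C:=2K/\epsilon^2+1$. Note that $w_i\geq m_i\geq C$ for all $i$.

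We first count the exceptional codewords. Assign to each exceptional $\I_i$ a subgroup $H_i$ as in (b). Suppose that $H_i=H_j=H$ with $i\neq j$. Then a translate of $\I_i$ has more than $\epsilon w_i$ elements in $H$, and a translate of $\I_j$ has more than $\epsilon w_j$. Applying~\eqref{eq:average} in the group $H$, and using $|H|\leq Kw_j$, we find
\[
 \lambda_{ij}\geq\frac{\epsilon^2w_iw_j}{|H|}\geq\frac{\epsilon^2w_i}{K}\geq2.
\]
Hence $\lambda_{ij}-1\geq\epsilon^2w_i/(2K)$. The margin of $\I_i$ is positive, so $\sum_{j\neq i}(\lambda_{ij}-1)<w_i$. It follows that fewer than $2K/\epsilon^2$ other codewords are assigned the subgroup $H_i$. Each subgroup is thus used at most $C$ times, and there are at most $C\nu(L)$ exceptional codewords.

For each non-exceptional $\I_i$, choose $a_i$ and $b_i$ as in (a), and define
\[
 \set{S}_i:=\big((\I_i-a_i)\cup(\I_i-b_i)\big)\setminus\{0\}.
\]
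Then $|\set{S}_i|\geq(2-\epsilon)w_i-1$. Let $i\neq j$. For $u\in\{a_i,b_i\}$ and $v\in\{a_j,b_j\}$, the sets $\I_i-u$ and $\I_j-v$ have at most $\lambda_{ij}$ common elements, one of which is $0$. There are four choices of $(u,v)$, so
\begin{equation}
 |\set{S}_i\cap\set{S}_j|\leq4(\lambda_{ij}-1). \label{eq:four}
\end{equation}
With $i$ and $j$ running over the non-exceptional codewords, Bonferroni's inequality gives
\begin{align*}
 L&\geq\sum_i|\set{S}_i|-\frac12\sum_i\sum_{j\neq i}|\set{S}_i\cap\set{S}_j|\\
  &\geq\sum_i\Big((2-\epsilon)w_i-1-2\sum_{j\neq i}(\lambda_{ij}-1)\Big)\\
  &\geq\sum_i(2m_i-1-\epsilon w_i).
\end{align*}
The last sum has at least $N-C\nu(L)$ terms, and~\eqref{eq:packing} follows.
\end{IEEEproof}

{\bf Remark:} For arithmetic progressions with $\lambda_{ij}\leq2$, inequality~\eqref{eq:four} is due to~\cite{ZLSW}. Theorem~\ref{thm:two} is what makes it available for arbitrary codewords. The group has to be cyclic only for the count of subgroups. In Construction~\ref{con:lines} every codeword is a different subgroup, and the factor 2 is lost.

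\section{Optimality of Existing Constructions} \label{sec:optimal}

The first application puts no restriction on the weights, which may also differ from user to user.

\begin{theorem} \label{thm:pairwise}
The shortest period of $M$ sequences satisfying the pairwise condition is $(2+o(1))M^2$.
\end{theorem}

\begin{IEEEproof}
The upper bound is Construction~\ref{con:CRT} with $w=M$. For the lower bound we may assume that $L\leq2M^2$, so that $\nu(L)=O(\sqrt M)$.

By~\eqref{eq:average}, $\lambda_{ij}\geq w_iw_j/L$. Substituting this in~\eqref{eq:pairwise} gives $\sum_{j\neq i}w_j<L$ for each $i$. Adding two of these inequalities, we get $\sum_jw_j<2L\leq4M^2$. All margins are at least $M$. For fixed $\epsilon$ and large $M$, Theorem~\ref{thm:packing} yields
\[
 L\geq(2M-1)\big(M-O(\sqrt M)\big)-4\epsilon M^2.
\]
Since $\epsilon$ is arbitrary, the result follows.
\end{IEEEproof}

The second application needs only the UI property. Margins in a UI set may be small, but they can be restored by deleting some elements from each codeword.

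\begin{lemma} \label{lemma:prune}
Let $\{\I_1,\ldots,\I_M\}$ be UI, with all weights at most $M+s$, where $0\leq s<M/2$. Then there are non-empty subsets $\set{J}_i\subseteq\I_i$ such that every margin in $\{\set{J}_1,\ldots,\set{J}_M\}$ is at least $M-2s$.
\end{lemma}

\begin{IEEEproof}
Fix $i$ and start with $\set{U}=\I_i$. As long as some unused codeword $\I_j$, $j\neq i$, satisfies $\lambda(\set{U},\I_j)\geq2$, put $r_j:=\lambda(\set{U},\I_j)$. Delete from $\set{U}$ the $r_j$ elements covered by a best shift of $\I_j$, and mark $\I_j$ as used. Let $\set{J}_i$ be the final set $\set{U}$.

Suppose that $n$ codewords were used. Their gain is $g=\sum(r_j-1)\geq n$. Lemma~\ref{lemma:block} gives $g\leq s$ and $|\set{J}_i|\geq M-n\geq M-s$. Since $\set{U}$ only shrinks, $\lambda(\set{J}_i,\I_j)\leq r_j$ for a used codeword. For an unused one, $\lambda(\set{J}_i,\I_j)=1$. Replacing $\I_j$ by its subset $\set{J}_j$ cannot increase these numbers. The margin of $\set{J}_i$ is therefore at least $|\set{J}_i|-g\geq M-2s$.
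\end{IEEEproof}

\begin{theorem} \label{thm:near}
For every $\delta\in(0,1)$ there is an $M_0$ such that the following holds for all $M\geq M_0$ and $s\geq0$. Any UI set of $M$ sequences with weights at most $M+s$ has period
\begin{equation}
 L\geq2M(M-2s)-\delta M^2. \label{eq:near}
\end{equation}
\end{theorem}

\begin{IEEEproof}
We may assume that $L\leq2M^2$ and $M-2s\geq\delta M/2$, since~\eqref{eq:near} is trivial otherwise. The sets $\set{J}_i$ of Lemma~\ref{lemma:prune} have total weight at most $3M^2/2$. Apply Theorem~\ref{thm:packing} to them, with $\epsilon=\delta/3$ and $m=M-2s$. For large $M$ we have $m\geq C$, and so
\[
 L\geq2M(M-2s)-M-2MC\nu(L)-\delta M^2/2.
\]
As $\nu(L)=O(\sqrt M)$, this implies~\eqref{eq:near} for large $M$.
\end{IEEEproof}

Theorem~\ref{thm:near} and Construction~\ref{con:CRT} together give the following corollary.

\begin{corollary} \label{cor:near}
Let $w\geq M$ and $w=M+o(M)$. The shortest period of a UI set of $M$ sequences of weight $w$ is $(2+o(1))M^2$. The same is true if the weights are only required to be at most $w$. In particular, the CRT, CRTp and CRTm sequences are asymptotically optimal among all UI sets with weights $M+o(M)$.
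\end{corollary}

\section{Lower Bound for Unrestricted Weights} \label{sec:general}

Theorem~\ref{thm:near} is useful when the weights are small. Large weights make it easier to block a user, and the bound $8M^2/9$ in~\cite{SZW} exploits this with a greedy blocking algorithm. We keep that algorithm while it covers at least three elements per step, and finish with a matching argument.

We need two results from graph theory. The first is Shannon's theorem~\cite{Shannon}: the edges of a loopless multigraph with maximum degree at most $\Delta$ can be partitioned into at most $3\Delta/2$ matchings. The second concerns {\em rainbow matchings}, whose edges have distinct colors.

\begin{theorem}[Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS}] \label{thm:CPS}
There is an $n_0$ such that the following holds for $n\geq n_0$. If the edges of a multigraph are colored with $n$ colors, and each color class is a matching of size at least $n+20n^{15/16}$, then there is a rainbow matching with $n$ edges.
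\end{theorem}

From now on $M$ is large, and
\[
 \rho:=21M^{15/16}.
\]
Suppose that there are $n\leq M$ color classes, each a matching of size at least $\mu$. Then there is a rainbow matching with at least
\begin{equation}
 \min\{n,\mu\}-\rho \label{eq:rainbow}
\end{equation}
edges. To see this, apply Theorem~\ref{thm:CPS} to $\lfloor\min\{n,\mu\}-20M^{15/16}\rfloor$ of the colors. If this number is less than $n_0$, then~\eqref{eq:rainbow} is negative and there is nothing to prove.

The next two lemmas hold in any abelian group of order $L$.

\begin{lemma} \label{lemma:pairs}
Let $\set{U}$ be a set, and let $\set{B}_1,\ldots,\set{B}_n$, with $n\leq M$, be codewords of weight at least $w>0$. Then some $n'$ of these codewords can be shifted so as to cover $n'+g$ elements of $\set{U}$, where
\[
 g\geq\min\Big\{n,\ \frac23\Big(|\set{U}|-\frac Lw\Big)\Big\}-\rho.
\]
\end{lemma}

\begin{IEEEproof}
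As long as a shift of an unused codeword covers three remaining elements of $\set{U}$, use that codeword and delete exactly three such elements. Suppose that this stops after $t$ steps and leaves the set $\set{U}'$. The gain so far is $2t$.

Let $\set{B}$ be one of the $n-t$ unused codewords. Each shift of $\set{B}$ covers at most two elements of $\set{U}'$. Form a multigraph on $\set{U}'$ with one edge for each shift that covers two elements. There are $L$ shifts, so by~\eqref{eq:average} there are at least $|\set{U}'||\set{B}|-L$ edges. Each element lies in exactly $|\set{B}|$ shifts of $\set{B}$, so all degrees are at most $|\set{B}|$. By Shannon's theorem, there is a matching of size at least
\[
 \frac23\Big(|\set{U}'|-\frac L{|\set{B}|}\Big)\geq\mu:=\frac23\Big(|\set{U}|-\frac Lw\Big)-2t.
\]
Choose such a matching for each unused codeword, and give each matching its own color. Every edge of a rainbow matching adds one to the gain. By~\eqref{eq:rainbow}, the total gain is at least $2t+\min\{n-t,\mu\}-\rho$, which is at least the stated bound.
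\end{IEEEproof}

\begin{lemma} \label{lemma:heavy}
A UI set of $M$ codewords in an abelian group of order $L$ satisfies $L\geq(M-\rho)^2$. If all weights are at least $6M/5$, then $L\geq\frac{27}{25}(M-\rho)^2$.
\end{lemma}

\begin{IEEEproof}
Let $w$ be the least weight, attained by $\I_1$, and put $x:=L/w$. Define
\[
 \psi(v):=\begin{cases}1 & \text{if } 0<v\leq x,\\
 1/\max\{3,\lceil v/x\rceil\} & \text{if } v>x,\end{cases}
\]
and $\Psi(u):=\int_0^u\psi(v)\,dv$. We claim that
\begin{equation}
 M-\rho\leq\Psi(w). \label{eq:Psi}
\end{equation}

Start with $\set{U}=\I_1$, and write $u=|\set{U}|$. While $u>2x$ and one of the other codewords is unused, put $r:=\lceil u/x\rceil\geq3$. By~\eqref{eq:average}, some shift of that codeword covers at least $r$ elements of $\set{U}$. Use it, and delete exactly $r$ of these elements. Since $\psi\geq1/r$ on $(0,u]$, each step lowers $\Psi(u)$ by at least one. If the process stops after $n$ steps, then $n+\Psi(u)\leq\Psi(w)$. It remains to show that $M-n\leq\Psi(u)+\rho$.

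This is clear if $n=M-1$. Otherwise $u\leq2x$. If $u\leq x$, Lemma~\ref{lemma:block} gives $M-n\leq u=\Psi(u)$. So let $x<u\leq2x$, in which case
\[
 \Psi(u)=u-\tfrac23(u-x)\geq x.
\]
If $M-1-n<\frac23(u-x)$, then $M-n<x+1\leq\Psi(u)+\rho$. If not, Lemma~\ref{lemma:pairs} shows that the unused codewords achieve a gain $g\geq\frac23(u-x)-\rho$ on $\set{U}$. Lemma~\ref{lemma:block} then gives $M-n\leq u-g\leq\Psi(u)+\rho$. This proves~\eqref{eq:Psi}.

Now put $M':=M-\rho$ and $y:=w/x=w^2/L$. Then $\Psi(w)=\phi(y)\sqrt{L/y}$. Here $\phi(y)=y$ on $[0,1]$, $\phi(y)=(y+2)/3$ on $[1,3]$, and $\phi$ is linear with slope $1/(k+1)$ on $[k,k+1]$ for each integer $k\geq3$.

{\em Case 1: $y\geq3$.} Let $c:=5/(3\sqrt3)$, so that $\phi(3)=c\sqrt3$. For $k\geq3$,
\[
 \frac{\sqrt{k+1}+\sqrt k}{k+1}\leq\frac{2+\sqrt3}{4}<c,
\]
that is, $1/(k+1)<c(\sqrt{k+1}-\sqrt k)$. Hence $\phi(k)\leq c\sqrt k$ for all integers $k\geq3$. By the concavity of the square root, $\phi(y)\leq c\sqrt y$. So~\eqref{eq:Psi} gives $L\geq M'^2/c^2=\frac{27}{25}M'^2$.

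{\em Case 2: $y<3$.} Here $L>w^2/3$, which is at least $\frac{27}{25}M'^2$ if $w\geq9M'/5$. Also $\phi(y)\leq(y+2)/3$, so~\eqref{eq:Psi} gives $3M'\leq w+2L/w$, or
\[
 L\geq w(3M'-w)/2.
\]
The right side is concave in $w$. It equals $M'^2$ at $w=M'$, and $\frac{27}{25}M'^2$ at $w=6M'/5$ and at $w=9M'/5$. Since $w\geq M\geq M'$, both assertions follow.
\end{IEEEproof}

The first assertion of Lemma~\ref{lemma:heavy} is matched by Construction~\ref{con:lines}.

\begin{corollary} \label{cor:abelian}
The least order of an abelian group containing a UI set of $M$ codewords is $(1+o(1))M^2$.
\end{corollary}

In a cyclic group, Theorem~\ref{thm:near} takes care of the small weights and pushes the bound past this value.

\begin{theorem} \label{thm:general}
$L_{\min}(M)\geq\big(\frac{27}{25}-o(1)\big)M^2$.
\end{theorem}

\begin{IEEEproof}
Fix $\delta>0$. Suppose that $M$ is large and that $\{\I_1,\ldots,\I_M\}$ is UI with period $L\leq(\frac{27}{25}-\delta)M^2$. Call a codeword {\em light} if its weight is at most $6M/5$, and {\em heavy} otherwise. Let there be $h$ heavy codewords and $N=M-h$ light ones. By Lemma~\ref{lemma:heavy}, $N\geq1$.

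Let $\I_i$ be light. Apply Lemma~\ref{lemma:pairs} with $\set{U}=\I_i$, the $h$ heavy codewords, and $w=6M/5$. Since $w_i\leq6M/5$, we have
\[
 \frac23\Big(w_i-\frac Lw\Big)\geq\frac23w_i-\frac35M+\frac59\delta M
 \geq w_i-M+\frac59\delta M.
\]
For large $M$ this exceeds $w_i-M+\rho$. The gain $g_i$ obtained from Lemma~\ref{lemma:pairs} is at most $w_i-M$, by Lemma~\ref{lemma:block}. So the minimum in Lemma~\ref{lemma:pairs} must equal $h$, and
\[
 h-\rho\leq g_i\leq w_i-M\leq M/5.
\]
In particular, $s:=M/5-h+\rho$ is non-negative.

Delete from $\I_i$ the $n'+g_i$ elements covered in Lemma~\ref{lemma:pairs}, and one more element for each of the $h-n'$ unused heavy codewords. Lemma~\ref{lemma:block} guarantees that there are enough elements. The remaining set $\I_i'$ satisfies
\[
 |\I_i'|=w_i-h-g_i\leq6M/5-2h+\rho=N+s.
\]
The heavy codewords can be shifted to cover $\I_i\setminus\I_i'$. Hence the other light codewords cannot be shifted to cover $\I_i'$, and the $N$ sets $\I_i'$ form a UI set.

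Since $N\geq4M/5-\rho$ is large, Theorem~\ref{thm:near} applies to this set with error term $N^2/20$. It gives
\begin{align*}
 L&\geq2(M-h)(3M/5+h-2\rho)-M^2/20\\
  &\geq\tfrac65M^2+2h(2M/5-h)-4\rho M-M^2/20.
\end{align*}
As $0\leq h\leq2M/5$, we obtain $L\geq(\frac{23}{20}-o(1))M^2$. This is a contradiction, because $\frac{23}{20}>\frac{27}{25}$.
\end{IEEEproof}

\section{Conclusion}

The period $2M^2$ of the CRT sequences is asymptotically optimal among UI sets with weights $M+o(M)$, and among sets of any weights that satisfy the pairwise condition. A design that improves the constant 2 would have to violate that condition and use some weights exceeding $M$ by a fixed fraction. Even then its period would be at least $(27/25-o(1))M^2$, so cyclic shifts are strictly more costly than shifts in a general abelian group. Whether $L_{\min}(M)=(2+o(1))M^2$ without any assumption remains open.

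\end{document}
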